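\documentclass[oneside,letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Red}{\mathcal R}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Incompleteness without Curvature Assumptions]
{Incompleteness Theorems without Curvature Assumptions for Compact Lorentzian Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove geodesic incompleteness theorems whose hypotheses involve only the light cones of a
Lorentzian metric and the topology of the manifold. More specifically, we show that a compact
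Lorentzian manifold has incomplete timelike, null and spacelike geodesics if its fundamental group
is nonelementary hyperbolic and its causal curves lift to uniform quasigeodesics, or if it fibres over
the circle with spacelike fibres and exponentially growing monodromy. We also show that any closed
timelike curve in dimension $n\ge3$ gives rise, after a $C^0$-small perturbation, to incompleteness
that is $C^0$-stable. In particular, on every compact manifold of dimension $n\ge3$ the complete
Lorentzian metrics are nowhere dense in the $C^0$ topology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Hopf--Rinow theorem, every Riemannian metric on a compact manifold is geodesically
complete. For Lorentzian metrics this is false, the standard counterexample being the Clifton--Pohl
torus: the velocity of a geodesic may blow up in finite affine time while the geodesic stays in a
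compact set. Completeness is recovered under strong hypotheses, such as constant curvature (see
\cite{Car,Kli}) or the existence of a timelike conformal Killing field (see \cite{RS}). In the opposite
direction, the singularity theorems of General Relativity produce incomplete geodesics from an
inequality on the Ricci tensor. Such an inequality is also required in the versions that draw
incompleteness from the topology of a spacelike hypersurface \cite{GL,Gan} or from a violation of
causality \cite{Tip}. The theorem of Borde, Guth and Vilenkin \cite{BGV} replaces it with an
assumption on the averaged expansion along the geodesic under consideration.

All these criteria for incompleteness involve derivatives of the metric, as does the geodesic equation.
One is thus led to ask whether the incompleteness of a compact Lorentzian manifold can always be
removed by a uniformly small change of the metric or, failing that, by a large change that respects
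its coarse causal structure. The stability of completeness and incompleteness was studied by Williams
and by Beem and Ehrlich (see \cite{BE} and \cite[Chapter~7]{BEE}). Neither property is stable in
general, and the positive results obtained there for incompleteness concern geodesics that leave every
compact set. On the two-torus, Carri\`ere and Rozoy \cite{CR} related completeness to the dynamics of
the null foliations, and incompleteness holds on an open and dense set of metrics in the smooth
topology (see also \cite[Section~5]{CL}). These arguments rely on circle diffeomorphisms and on the
derivatives of the return map of a closed null geodesic. To the best of our knowledge, the two
questions above have remained open in dimension $n\ge3$.

The purpose of this paper is to answer both of them in the negative. The method is to study the time at
which a signal must be sent in order to reach a given event. This function depends only on the causal
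relation, so it can be estimated by coarse geometry. On the other hand, its derivative is the frequency
shift along a null geodesic. Comparing the two descriptions we find null segments with exponentially
large frequency shift, and ergodic theory then provides incomplete geodesics of all three causal
characters. No closed geodesic is needed.

We obtain three results in this way. First, if the fundamental group of a compact manifold is
nonelementary hyperbolic, then every Lorentzian metric whose causal curves lift to uniform
quasigeodesics is incomplete (Theorem~\ref{thm:hyp}). For instance, no Lorentzian metric with a closed
timelike one-form on a compact negatively curved manifold is complete. Second, on the mapping torus of
a diffeomorphism that acts with exponential growth on the fundamental group, every metric with spacelike
fibres is incomplete (Theorem~\ref{thm:fib}). For orientable two-torus bundles this is the only
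obstruction (Corollary~\ref{thm:torus}). Third, in dimension $n\ge3$, every metric with a closed timelike
curve is a uniform limit of metrics whose incompleteness survives all sufficiently small uniform
perturbations (Theorem~\ref{thm:ctc}). It follows that complete metrics are $C^0$-nowhere dense on
\emph{every} compact manifold of dimension $n\ge3$. It follows also that a $C^0$-generic spacetime,
compact or not, is conformal to a null complete one if and only if it is stably causal. We make no claim
about density in finer topologies.

Section~\ref{sec:shift} contains the two tools common to all the proofs. Hyperbolic fundamental groups
are treated in Section~\ref{sec:hyp} and spacelike fibrations in Section~\ref{sec:fib}, while
Section~\ref{sec:ctc} is devoted to closed timelike curves and to the genericity statements.

\section{Frequency Shift along Null Geodesics}\label{sec:shift}

Let us first fix our conventions. Manifolds are connected and without boundary, and metrics are smooth.
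We denote by $g$ a Lorentzian metric on $M$, of signature $(-,+,\ldots,+)$, and by $h$ an auxiliary
Riemannian metric. The $h$-norm of a vector is written $|v|$ and the $h$-length of a curve is written
$\ell(\gamma)$. We call $g$ \emph{totally incomplete} if it has an incomplete timelike geodesic, an
incomplete null geodesic and an incomplete spacelike geodesic.

Causal curves are locally Lipschitz. In a time oriented manifold, $I^+(x)$ and $J^+(x)$ are the
chronological and the causal future of $x$. We will use the following standard facts (see
\cite{BEE,ON}):
\begin{itemize}
\item the relation $y\in I^+(x)$ is open;
\item a nonconstant future causal curve from $x$ to a point $y\notin I^+(x)$ is a null geodesic, up to
parametrization;
\item a uniform limit of equi-Lipschitz future causal curves is future causal, or constant.
\end{itemize}

\begin{defin}\label{thm:defblue}
Let $K\subset M$ be compact. We say that $g$ has \emph{exponential blueshift in $K$} if there are
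$\chi_0>0$ and affinely parametrized null geodesics $\gamma_k:[0,1]\to K$ with
$\ell(\gamma_k)\to+\infty$ and
\[|\gamma_k'(1)|\ge e^{\chi_0\ell(\gamma_k)}\,|\gamma_k'(0)|.\]
\end{defin}

This property does not depend on $h$. It depends only on the conformal class of $g$, because a conformal
change multiplies the affine velocity of a null geodesic by a power of the conformal factor, up to a
constant.

\begin{rem}\label{thm:criterion}
Let $Z$ be a future timelike vector field. The \emph{redshift factor} of a future null geodesic
$\gamma:[0,1]\to M$ with respect to $Z$ is:
\[\Red(\gamma)=\frac{g\big(\gamma'(0),Z\big)}{g\big(\gamma'(1),Z\big)}>0.\]
Over a compact set $K$, the quantities $-g(v,Z)$ and $|v|$ are comparable for future null vectors $v$.
Moreover, the derivative of $\log|\gamma'|$ with respect to $h$-arclength is bounded along the geodesics
in $K$. Suppose that there are $C>0$, $\lambda>1$ and, for infinitely many $k$, future null geodesics
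$\gamma_k$ in $K$ with:
\begin{equation}\label{eq:criterion}
\ell(\gamma_k)\le Ck,\qquad\Red(\gamma_k)\ge C^{-1}\lambda^k.
\end{equation}
Then $\ell(\gamma_k)\to+\infty$, and the geodesics $\gamma_k$, run backwards, show that $g$ has
exponential blueshift in $K$.
\end{rem}

\begin{prop}\label{thm:blue}
If $g$ has exponential blueshift in $K$, then $g$ is totally incomplete. More precisely, every
neighborhood of $K$ contains timelike, null and spacelike geodesics that are defined on an interval
$\left[0,b\right[$, with $b<+\infty$, and whose velocity is unbounded.
\end{prop}
\begin{proof}
Let $S\subset TM$ be the unit sphere bundle of $h$. Geodesics reparametrized by $h$-arclength define a
smooth local flow $\Phi$ on $S$. Let $a:S\to\R$ be the smooth function giving the derivative of
$\log|\gamma'|$ with respect to $h$-arclength, where $\gamma'$ is the affine velocity. Set:
\[\beta(v,r)=\int_0^ra(\Phi_sv)\,\dd s,\qquad q(v)=g(v,v).\]
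After $h$-length $r$, the geodesic with initial velocity $v\in S$ has velocity $e^{\beta(v,r)}\Phi_rv$
and affine parameter $\int_0^re^{-\beta(v,s)}\,\dd s$. Since $g(\gamma',\gamma')$ is constant:
\begin{equation}\label{eq:q}
q(\Phi_rv)=e^{-2\beta(v,r)}q(v).
\end{equation}
We multiply the generator of $\Phi$ by a compactly supported function that equals $1$ over a neighborhood
$V$ of $K$, and we keep the notation $\Phi$ for the resulting flow. It still preserves the sign of $q$.
Having compact support, it can be regarded as a flow on a compact manifold.

The normalized arclength measures on the orbit segments defined by the $\gamma_k$ accumulate on an
invariant probability measure. This measure is supported on null vectors over $K$, and the integral of
$a$ with respect to it is at least $\chi_0$. Let $\mu$ be an ergodic component with
$\chi=\int a\,\dd\mu>0$. By the theorems of Birkhoff and Oseledets and by the stable manifold theorem
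for arbitrary invariant measures \cite{Rue}, almost every $v$ in the support of $\mu$ has the following
properties:
\begin{enumerate}
\item $\beta(v,r)/r\to\chi$ as $r\to\pm\infty$;
\item $T_vS$ is a direct sum of subspaces $E_\lambda$ such that
$\frac1k\log|\dd\Phi_k(\xi)|\to\lambda$ as $k\to\pm\infty$, for every nonzero $\xi\in E_\lambda$;
\item there is a $C^1$ disc $\mathcal W$ through $v$, tangent to $\bigoplus_{\lambda<0}E_\lambda$, such
that the distance between $\Phi_rw$ and $\Phi_rv$ tends to zero as $r\to+\infty$, for all
$w\in\mathcal W$.
\end{enumerate}
The nonzero covector $g(v,\cdot)$ vanishes on $v$, so it does not vanish on the $h$-orthogonal
complement of $v$. Thus $\dd q_v\ne0$, and there are $\lambda$ and $\xi\in E_\lambda$ with
$\dd q_v(\xi)\ne0$. Differentiating \eqref{eq:q} at $v$, where $q=0$, we get:
\[\dd q\big(\dd\Phi_k(\xi)\big)=e^{-2\beta(v,k)}\,\dd q_v(\xi).\]
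Letting $k\to-\infty$ we see that $\lambda\le-2\chi<0$. Hence $\xi$ is tangent to $\mathcal W$, and $q$
takes positive, zero and negative values on $\mathcal W$.

If $w\in\mathcal W$, then after a finite time the orbit of $w$ stays over any prescribed neighborhood of
$K$ contained in $V$. From then on it defines a geodesic, whose causal character is given by the sign of
$q(w)$. By (1) and (3), the averages of $a$ along this orbit tend to $\chi$. Therefore the velocity of
the geodesic is unbounded and its affine length is finite.
\end{proof}

Our second tool is a form of the first variation formula (compare \cite[Chapter~10]{ON}).

\begin{lem}\label{thm:variation}
Let $\gamma:[0,1]\to M$ be a future null geodesic, and let $\alpha_0$, $\alpha_1$ be smooth curves with
$\alpha_i(0)=\gamma(i)$. If
\[g\big(\alpha_1'(0),\gamma'(1)\big)<g\big(\alpha_0'(0),\gamma'(0)\big),\]
then $\alpha_1(s)\in I^+\big(\alpha_0(s)\big)$ for all small $s>0$.
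\end{lem}
\begin{proof}
Write $\alpha_i(s)=\exp_{\gamma(i)}A_i(s)$ and extend $A_i(s)$ to a parallel field along $\gamma$. The
curves
\[\gamma_s(r)=\exp_{\gamma(r)}\big((1-r)A_0(s)+rA_1(s)\big),\qquad r\in[0,1],\]
join $\alpha_0(s)$ to $\alpha_1(s)$. The derivative of $g(\gamma_s',\gamma_s')$ with respect to $s$ at
$s=0$ is the negative constant $2g\big(A_1'(0)-A_0'(0),\gamma'\big)$. So $\gamma_s$ is future timelike
for small $s>0$.
\end{proof}

\begin{cor}\label{thm:slices}
Let $\gamma$ be a future null geodesic from a spacelike hypersurface $S_0$ to a spacelike hypersurface
$S_1$. Let $\Lambda>\Red(\gamma)$, the redshift being computed with the unit normals. For every unit
speed curve $\alpha_0$ in $S_0$ issuing from $\gamma(0)$ there is a curve $\alpha_1$ in $S_1$, of speed
$\Lambda$ and issuing from $\gamma(1)$, with $\alpha_1(s)\in I^+\big(\alpha_0(s)\big)$ for all small
$s>0$. Here speeds refer to the metrics induced by $g$.
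\end{cor}
\begin{proof}
The components of $\gamma'(i)$ tangent and normal to $S_i$ have the same size $\nu_i$, and
$\Red(\gamma)=\nu_0/\nu_1$. Choose $\alpha_1'(0)$ in the direction opposite to the tangential component
of $\gamma'(1)$. Then:
\[g\big(\alpha_1'(0),\gamma'(1)\big)=-\Lambda\nu_1<-\nu_0\le g\big(\alpha_0'(0),\gamma'(0)\big).\qedhere\]
\end{proof}

\begin{rem}\label{thm:Dini}
Let $f:[0,L]\to\R$ be lower semicontinuous, with upper right derivative at most $\Lambda$ at every point
of $\left[0,L\right[$. Then $f(L)-f(0)\le\Lambda L$. Indeed, for $\Lambda'>\Lambda$ the set
$\{s:f(s)\le f(0)+\Lambda's\}$ is closed, and its maximum cannot be smaller than $L$.
\end{rem}

\section{The Incompleteness Theorem for Hyperbolic Groups}\label{sec:hyp}

Let $(M,g)$ be a compact Lorentzian manifold. We denote by $\tilde M$ its universal cover, by $d$ the
distance of the lift of $h$, and by $B(z,r)$ the closed balls of $d$.

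\begin{defin}
We call $g$ \emph{quasigeodesic} if there is $A>0$ such that every future causal curve $\gamma$ in
$\tilde M$, with endpoints $x$ and $y$, satisfies:
\begin{equation}\label{eq:Q}
\ell(\gamma)\le A\,d(x,y)+A.
\end{equation}
\end{defin}

This is a quantitative form of the global hyperbolicity of $\tilde M$.

\begin{example}\label{thm:closedform}
If $(M,g)$ has a closed timelike one-form, then $g$ is quasigeodesic. In fact, a primitive of the form
on $\tilde M$ is Lipschitz, and along a causal curve it varies at least proportionally to the length.
For flows transverse to a fibration, this observation appears in \cite{Zeg}.
\end{example}

Throughout this section we make the following assumptions:
\begin{itemize}
\item $(M,g)$ is compact, time oriented and quasigeodesic;
\item $\pi_1(M)$ is Gromov hyperbolic and nonelementary, i.e., not virtually cyclic;
\item $Z$ is a future timelike vector field on $M$ with $|Z|=1$, and $\psi$ is the flow of its lift to
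$\tilde M$;
\item for $p\in\tilde M$, $\rho_p$ denotes the ray $\{\psi_s(p):s\ge0\}$.
\end{itemize}
They have the following consequences, of which the last three are standard in the theory of hyperbolic
spaces (see \cite[Part~III]{BH}):
\begin{enumerate}
\item\label{itm:closed} the relation $y\in J^+(x)$ is closed in $\tilde M$, by \eqref{eq:Q} and the
Arzel\`a--Ascoli theorem;
\item there is $\delta\ge1$ such that each side of a geodesic triangle in $(\tilde M,d)$ lies within
distance $\delta$ of the union of the other two;
\item by the Morse lemma, there is $D_0$ such that every future causal segment is at Hausdorff distance
at most $D_0$ from any minimizing $h$-geodesic with the same endpoints;
\item\label{itm:boundary} each ray $\rho_p$ converges to a point $e(p)$ of the Gromov boundary, and no
point of the boundary is fixed by the whole of $\pi_1(M)$.
\end{enumerate}
We set $D=2D_0+\delta$ and we fix $T>3AD+A$. By \eqref{eq:Q}, $d\big(z,\psi_T(z)\big)>3D$ for all $z$.

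\begin{lem}\label{thm:bottleneck}
If $z\in J^+(p)$, then every future causal curve from $p$ to a point of $B\big(\psi_T(z),2D\big)$ meets
$B(z,D)$. Moreover, there exist $p\in\tilde M$ and $z_0\in J^+(p)$ with $B(z_0,D)\cap\rho_p=\emptyset$.
\end{lem}
\begin{proof}
Set $z'=\psi_T(z)$ and let $y\in B(z',2D)$ be the endpoint of the curve. The point $z$ lies on a causal
curve from $p$ to $z'$. Hence it is within $D_0$ of the $h$-geodesic $[p,z']$, and within $D_0+\delta$ of
$[p,y]\cup[y,z']$. Its distance from $[y,z']$ exceeds $3D-2D=D$. So $z$ is within $D_0+\delta$ of
$[p,y]$, and within $D$ of the given curve.

Suppose that the second assertion fails. Then $J^+(p)$ lies within distance $D$ of $\rho_p$ for every
$p$, so that $e(z)=e(p)$ for all $z\in I^+(p)$. The open sets $I^+(p)$ cover the connected manifold
$\tilde M$, and therefore $e$ is constant. Since $e$ is equivariant, this contradicts
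\eqref{itm:boundary}.
\end{proof}

\begin{teo}[incompleteness for hyperbolic fundamental groups]\label{thm:hyp}
Let $M$ be a compact manifold whose fundamental group is nonelementary hyperbolic. Every quasigeodesic
Lorentzian metric on $M$ has exponential blueshift, and is therefore totally incomplete.
\end{teo}
\begin{proof}
Passing to a double cover, we may assume that $M$ is time oriented. Let $p$ and $z_0$ be given by
Lemma~\ref{thm:bottleneck}. For $z\in J^+(p)$ and $r>0$ we define:
\[\sigma(z)=\max\big\{s\ge0:z\in J^+\big(\psi_s(p)\big)\big\},\qquad
\sigma_r(z)=\max\big\{\sigma(y):y\in B(z,r)\cap J^+(p)\big\}.\]
By \eqref{eq:Q} and \eqref{itm:closed}, $\sigma$ is well defined and upper semicontinuous, so both
maxima exist. Clearly $\sigma$ is nondecreasing along future causal curves. We set
$G(z)=\sigma_D(z)-\sigma(z)$, and we call $z\in J^+(p)$ \emph{good} if $B(z,D)\cap\rho_p=\emptyset$.

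Let $z$ be good and let $z'=\psi_T(z)$. The ball $B(z',2D)$ does not meet $\rho_p$, for otherwise
$\rho_p$ would meet $B(z,D)$, by Lemma~\ref{thm:bottleneck}. Given $y\in B(z',2D)\cap J^+(p)$, follow
$\rho_p$ from $p$ to $\psi_{\sigma(y)}(p)$ and then follow a causal curve to $y$. By the lemma this path
meets $B(z,D)$, necessarily along its second part. Thus $\sigma(y)\le\sigma_D(z)$, and we have proved:
\begin{equation}\label{eq:nested}
\sigma(z)\le\sigma(z')\le\sigma_D(z')\le\sigma_{2D}(z')\le\sigma_D(z).
\end{equation}
Choose $z''\in B(z',D)\cap J^+(p)$ with $\sigma(z'')=\sigma_D(z')$. Both $z'$ and $z''$ are good, and
\eqref{eq:nested} gives:
\[G(z')+G(z'')\le\big(\sigma_D(z')-\sigma(z')\big)+\big(\sigma_{2D}(z')-\sigma_D(z')\big)\le G(z).\]
So $G$ is at most $G(z)/2$ at one of the two points. Starting from $z_0$, we obtain good points $z_k$
with:
\begin{equation}\label{eq:zk}
d(z_0,z_k)\le(T+D)k,\qquad G(z_k)\le2^{-k}G(z_0).
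\end{equation}

Fix $k$ and consider the nondecreasing function $f(r)=\sigma\big(\psi_r(z_k)\big)$, $r\in[0,1]$. Since
$D\ge1$, the points $\psi_r(z_k)$ lie outside $\rho_p$, and $f(1)-f(0)\le G(z_k)$. By the maximality in
the definition of $\sigma$, the point $\psi_r(z_k)$ is in the causal future of $\psi_{f(r)}(p)$ but not
in its chronological future. Hence these points are joined by a null geodesic $\gamma_r$.

Let $0<b<1/\Red(\gamma_r)$, the redshift being computed with $Z$. Lemma~\ref{thm:variation} applies to
$\alpha_0(s)=\psi_{f(r)+bs}(p)$ and $\alpha_1(s)=\psi_{r+s}(z_k)$. It gives $f(r+s)\ge f(r)+bs$ for
$r<1$ and small $s>0$. Therefore $f'(r)\ge1/\Red(\gamma_r)$ wherever $f$ is differentiable. Since
$\int_0^1f'\le f(1)-f(0)$, for some $r$ we have:
\[1/\Red(\gamma_r)\le2^{-k}G(z_0).\]
Finally, $\gamma_r$ is part of a causal curve from $p$ to $\psi_r(z_k)$. By \eqref{eq:Q} and
\eqref{eq:zk}, its length is at most $Ck$ for $k\ge1$, with $C$ independent of $k$. The projections of
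these geodesics to $M$ satisfy \eqref{eq:criterion}, and we conclude by Proposition~\ref{thm:blue}.
\end{proof}

\begin{cor}
Let $M$ be a compact manifold that admits a Riemannian metric of negative sectional curvature. Every
Lorentzian metric on $M$ that has a closed timelike one-form is totally incomplete.\qed
\end{cor}

Every manifold that fibres over the circle carries metrics with a closed timelike one-form. By
\cite{Agol}, the corollary thus applies to a finite cover of each compact hyperbolic three-manifold.

\section{Incompleteness of Spacelike Fibrations}\label{sec:fib}

\subsection{Redshift and the length of loops}
Let $X$ be a time oriented Lorentzian manifold, and let $t:X\to\R$ be a proper submersion that increases
towards the future and whose levels $\Sigma_s=t^{-1}(s)$ are connected and spacelike. Then $X$ is
diffeomorphic to $\Sigma_0\times\R$. We denote by $\tilde\Sigma_s$ the preimage of $\Sigma_s$ in the
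universal cover of $X$, and by $d_s$ the distance of its induced metric. The \emph{stable length} of
$c\in\pi_1(X)$ at time $s$ is:
\[\Vert c\Vert_s=\lim_{m\to+\infty}\frac1m\,d_s(x,c^mx),\qquad x\in\tilde\Sigma_s.\]
The limit exists by subadditivity and does not depend on $x$. Redshifts will be computed with the unit
normal field of the levels.

\begin{prop}\label{thm:stretch}
Let $a<b$, and let $\Lambda$ be the supremum of the redshift factors of the future null geodesics from
$\Sigma_a$ to $\Sigma_b$. Then $\Vert c\Vert_b\le\Lambda\Vert c\Vert_a$ for all $c\in\pi_1(X)$.
\end{prop}
\begin{proof}
Causal curves in the compact set $t^{-1}([a,b])$, parametrized by $t$, have uniformly bounded speed. In
particular $\Lambda$ is finite. Moreover, for $x\in\tilde\Sigma_a$ the set
$F(x)=J^+(x)\cap\tilde\Sigma_b$ is nonempty and compact. Fix $o\in\tilde\Sigma_b$ and set:
\[f(x)=\min\big\{d_b(o,y):y\in F(x)\big\}.\]
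By the Arzel\`a--Ascoli theorem, $f$ is lower semicontinuous.

Let $y$ realize the minimum for $x$. If $y\in I^+(x)$, then $f\le f(x)$ near $x$. Otherwise $x$ and $y$
are joined by a null geodesic, to which we apply Corollary~\ref{thm:slices}. In both cases, the upper
right derivative of $f$ along any unit speed curve issuing from $x$ is at most $\Lambda$. By
Remark~\ref{thm:Dini}, $f$ is $\Lambda$-Lipschitz.

Now fix $x$, and let $C$ be the maximum of $d_b(o,\cdot)$ on $F(x)$. Since $F(c^mx)=c^mF(x)$, we have:
\[d_b(o,c^mo)-C\le f(c^mx)\le f(x)+\Lambda\,d_a(x,c^mx).\]
Dividing by $m$ and letting $m\to+\infty$, we obtain the inequality.
\end{proof}

\begin{rem}
Chernov and Nemirovski \cite{CN} identified the redshift factor with the ratio of two contact forms on
the space of light rays, and deduced an analogous inequality for the volumes of $\Sigma_a$ and
$\Sigma_b$. In that language, Proposition~\ref{thm:stretch} is a relative of the symplectic rigidity of
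domains in cotangent bundles (see \cite{Sik} for the case of tori).
\end{rem}

\subsection{Mapping tori}
Let $M$ be a compact manifold that fibres over the circle with connected fibre $\Sigma$. The monodromy
induces an automorphism $\varphi$ of $\pi_1(\Sigma)$, defined up to inner automorphisms. We say that the
monodromy \emph{grows exponentially} if, for some $c\in\pi_1(\Sigma)$:
\[\limsup_{k\to+\infty}\frac1k\log\big\Vert\varphi^k(c)\big\Vert>0.\]
Here $\Vert\cdot\Vert$ is the stable length of a Riemannian metric on $\Sigma$, whose choice is
irrelevant.

\begin{teo}[incompleteness of spacelike fibrations]\label{thm:fib}
If the monodromy grows exponentially, then every Lorentzian metric on $M$ for which the fibres are
spacelike has exponential blueshift, and is therefore totally incomplete.
\end{teo}
\begin{proof}
Let $X$ be the infinite cyclic cover defined by the fibration, and let $t:X\to\R$ be the lift of the
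projection onto $\R/\Z$. The deck transformations map each $\Sigma_k$, $k\in\Z$, isometrically onto
$\Sigma_0$. Replacing $t$ by $-t$ if necessary, and choosing the time orientation accordingly, we have
$\Vert c\Vert_k=\Vert\varphi^k(c)\Vert_0$.

Let $c$ be as in the definition of exponential growth. Proposition~\ref{thm:stretch} shows that
$\Vert c\Vert_0>0$. It also gives $\lambda>1$ and, for infinitely many $k$, a null geodesic from
$\Sigma_0$ to $\Sigma_k$ with redshift factor at least $\lambda^k$. Since $\dd t$ descends to a timelike
form on the compact manifold $M$, the length of this geodesic is at most $Ck$. Thus
\eqref{eq:criterion} holds.
\end{proof}

\begin{example}\label{thm:examples}
The theorem applies when $\Sigma$ is a torus, of any dimension, and the matrix of $\varphi$ has an
eigenvalue of modulus greater than $1$. It applies also when $\Sigma$ is a hyperbolic surface and the
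monodromy has a pseudo-Anosov component, because then the lengths of the iterates of some closed curve
grow exponentially (see \cite{Thu}).
\end{example}

\begin{cor}\label{thm:torus}
The two-torus bundle with monodromy $\varphi\in\mathrm{SL}(2,\Z)$ admits a complete Lorentzian metric
with spacelike fibres if and only if $|\operatorname{tr}\varphi|\le2$.
\end{cor}
\begin{proof}
The case $|\operatorname{tr}\varphi|>2$ is covered by Example~\ref{thm:examples}. If $\varphi$ has finite
order, add $-\dd t^2$ to a $\varphi$-invariant flat metric on the torus. In the remaining case the
bundle is the quotient of $\R\times\R^2/\Z^2$ by the map
$(t,x,y)\mapsto\big(t+1,\epsilon x,\epsilon(y-mx)\big)$, for some $m\in\Z$ and $\epsilon=\pm1$. This map
preserves the metric:
\[g=-\dd t^2+\dd x^2+(\dd y+mt\,\dd x)^2.\]
Along a geodesic $\gamma$, the momenta $p_y=y'+mtx'$ and $p_x=x'+mtp_y$ are constant, and:
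\[(t')^2=(p_x-mtp_y)^2+p_y^2-g(\gamma',\gamma').\]
Hence $|t'|\le C(1+|t|)$. The position and the velocity of $\gamma$ are then bounded on bounded
intervals, so $g$ is complete.
\end{proof}

\begin{rem}
The causal hypothesis in Theorem~\ref{thm:fib} cannot be dropped: torus bundles with trace greater than
$2$ carry complete locally homogeneous Lorentzian metrics (see for instance \cite{AC}). Our results do
not decide the case of a hyperbolic fibre whose monodromy is a Dehn twist.
\end{rem}

\section{Stable Incompleteness near Closed Timelike Curves}\label{sec:ctc}

In this section $M$ is any manifold of dimension $n\ge3$, not necessarily compact. By a closed timelike
curve we mean a smooth immersion of the circle with timelike velocity.

\begin{teo}[$C^0$-stable incompleteness]\label{thm:ctc}
Let $g$ be a Lorentzian metric on $M$ with a closed timelike curve, and let $U$ be a relatively compact
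neighborhood of this curve. Arbitrarily close to $g$ in the uniform sense there is a Lorentzian metric
$g'$, equal to $g$ outside $U$, with the following property: for some compact set $K\subset U$, every
Lorentzian metric that is uniformly close enough to $g'$ on $K$ has exponential blueshift in $K$.
\end{teo}

We first construct a model, which is a causal analogue of the horseshoe of Smale \cite{Sma}. We then
insert it into $(M,g)$ by means of the rescaling used by Penrose \cite{Pen} to define plane wave limits.

\subsection{A model metric}
We use coordinates $(v,u,x)$ in $\R/\Z\times\R\times\R^{n-2}$ and we fix the following objects:
\begin{itemize}
\item the compact set $Q=\{|u|\le100,\ |x|\le100\}$;
\item two points $c_0,c_1\in\R^{n-2}$, with $c_1=-c_0$ and $|c_0|=\frac18$, and the disjoint closed balls
$B_0$, $B_1$ of radius $\frac1{10}$ centered at them;
\item the numbers $d_0=4$ and $d_1=24$, and the interval $J=[-10,0]$;
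\item a smooth function $W$ on $\R^{n-2}$, equal to $100$ outside the interiors of $B_0$ and $B_1$, with
$W\ge W(c_i)=d_i$ on $B_i$;
\item a Lipschitz constant $P\ge2$ for $W$, and the number $\tau=P^{-2}$;
\item a smooth function $\kappa\ge0$ with integral $1$ and compact support in $\left]1-\tau,1\right[$.
\end{itemize}
The model is the Lorentzian metric:
\[g_0=-2\,\dd v\,(\dd u-H\,\dd v)+|\dd x|^2,\qquad
H=u\log4+4^{v-1}\kappa(v)W(x)\quad\text{for $v\in[0,1]$}.\]
The function $H$ is smooth and periodic in $v$. A curve parametrized by $v$ is $g_0$-causal if and only
if $u'\ge H+\frac12|x'|^2$. One may think of $u$ as a delay. At each turn it is multiplied by $4$, and a
further delay $W(x)$ is added.

For $\eta>0$, let $\mathcal U_\eta$ be the set of Lorentzian metrics defined near $Q$ such that, on $Q$,
the coefficients differ from those of $g_0$ by less than $\eta$ and the levels of $v$ are spacelike. We
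orient time by $v$, and we parametrize causal curves by $v$ in the universal cover $\tilde Q$ of $Q$.

\begin{lem}\label{thm:onestep}
There is $\eta>0$ such that the following holds for every $\hat g\in\mathcal U_\eta$.
\begin{itemize}
\item[(a)] Every $\hat g$-causal curve $\big(v,u(v),x(v)\big)$, $v\in[0,1]$, in $\tilde Q$ satisfies:
\begin{gather}
\label{eq:lower}u(1)\ge4u(0)+W\big(x(1)\big)-2,\\
\label{eq:walls}4u(0)-1\le4^{1-v}u(v)\le u(1)+1,\qquad\int_0^1|x'|\,\dd v\le u(1)-4u(0)+2.
\end{gather}
\item[(b)] Given $u_0\in J$, $x_0\in B_0\cup B_1$ and $i\in\{0,1\}$, there is a $\hat g$-causal curve in
$\tilde Q$ from $(0,u_0,x_0)$ to a point $(1,u_1,c_i)$ with $u_1\le4u_0+d_i+2$.
\end{itemize}
\end{lem}
\begin{proof}
For $\xi\in\R^{n-2}$ with $|\xi|\le P$, the one-form
\[\omega_\xi=\dd u-H\,\dd v+\big(\tfrac12|\xi|^2+\tfrac14\big)\dd v-\xi\cdot\dd x\]
has $g_0$-square equal to $-\frac12$. It is positive on the vector $\partial_v+(H+1)\partial_u$, whose
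$g_0$-square is $-2$. By compactness, for small $\eta$ this vector and all the forms $\omega_\xi$ are
$\hat g$-timelike on $Q$. Each $\omega_\xi$ is then positive on all future $\hat g$-causal vectors. Along
a causal curve we obtain, almost everywhere:
\[u'\ge H+\vartheta(|x'|)-\tfrac14,\qquad\text{where}\quad
\vartheta(r)=\max_{0\le s\le P}\big(sr-\tfrac12s^2\big)\ge0.\]
The function $y=4^{1-v}u$ has $y(0)=4u(0)$ and $y(1)=u(1)$, and it satisfies:
\begin{equation}\label{eq:y}
y'\ge\kappa(v)W(x)+\vartheta(|x'|)-1.
\end{equation}
In particular $y'\ge-1$ and $y'\ge|x'|-\frac32$, which gives \eqref{eq:walls}. Setting
$L=\int_{1-\tau}^1|x'|\,\dd v$, we have:
\[\int_0^1\kappa(v)W(x)\,\dd v\ge W\big(x(1)\big)-PL,\qquad
\int_0^1\vartheta(|x'|)\,\dd v\ge PL-\tfrac12\tau P^2=PL-\tfrac12.\]
Integrating \eqref{eq:y} we get \eqref{eq:lower}.

To prove (b), let $x(v)$ go from $x_0$ to $c_i$ with constant velocity for $v\in[0,\frac12]$, and let it
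rest at $c_i$ afterwards. Then $|x'|\le1$. Define $u$ by $u(0)=u_0$ and
$u'=H+\frac12|x'|^2+\frac14$. Since $\kappa$ vanishes on $[0,\frac12]$:
\[y'=\kappa(v)d_i+4^{1-v}\big(\tfrac12|x'|^2+\tfrac14\big).\]
So $y$ increases from $4u_0\ge-40$ to $u(1)\le4u_0+d_i+2\le26$, and the curve stays in $\tilde Q$. The
velocities of these curves are uniformly bounded and have $g_0$-square $-\frac12$. Hence they are
$\hat g$-timelike if $\eta$ is small.
\end{proof}

\begin{prop}\label{thm:model}
With $\eta$ as in Lemma~\ref{thm:onestep}, every $\hat g\in\mathcal U_\eta$ has exponential blueshift in
$Q$.
\end{prop}
\begin{proof}
Constants in this proof may depend on $\hat g$. Since $\dd v$ is timelike on $Q$, causal curves in
$\tilde Q$ have uniformly bounded speed. Let $\Lambda_N$ be the supremum of the redshift factors of the
null geodesics in $\tilde Q$ from $\{v=0\}$ to $\{v=N\}$, computed with the unit normals. It is finite,
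because these geodesics have length at most $CN$. By Remark~\ref{thm:criterion}, it suffices to show
that $\Lambda_N\ge C^{-1}2^N$.

Let $w=w_1\cdots w_N$ be a word in the letters $0$, $1$, and let $a\in J$. A causal curve in $\tilde Q$,
defined for $v\in[0,N]$, will be called \emph{$(w,a)$-admissible} if it starts at $(0,a,c_0)$ and
$x(j)\in B_{w_j}$ for $j=1,\ldots,N$. Let $f_w(a)$ be the infimum of $u(N)$ over these curves, with value
$+\infty$ if there are none. For the empty word, $f_\emptyset(a)=a$. By the Arzel\`a--Ascoli theorem,
$f_w$ is lower semicontinuous, and the infimum is attained when it is finite.

We will construct compact intervals $I_w$, with $I_\emptyset=J$, such that:
\begin{enumerate}
\item $f_w(I_w)=J$;
\item $f_w$ is $C\Lambda_N$-Lipschitz on $I_w$ if $w$ has length $N\ge1$, with $C$ independent of $w$;
\item $I_{w0}$ and $I_{w1}$ are disjoint subsets of $I_w$.
\end{enumerate}
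Assume that this has been done for the words of length at most $N$. Let $w$ have length $N$, and let
$i\in\{0,1\}$ and $a\in I_w$. Applying \eqref{eq:lower} to the last turn of an admissible curve, and
extending a minimizer for $f_w(a)$ by Lemma~\ref{thm:onestep}(b), we get:
\begin{equation}\label{eq:recursion}
\big|f_{wi}(a)-4f_w(a)-d_i\big|\le2.
\end{equation}
In particular $f_{wi}(a)\le26$.

Let $\gamma$ be a minimizer for $f_{wi}(a)$. We check that no constraint is active along $\gamma$. For
$j\le N$ we have $u(j)\ge f_{w_1\cdots w_j}(a)\ge-10$. By \eqref{eq:lower}, $u(j+1)\ge4u(j)+2$. Since
$u(N+1)\le26$, it follows that $u(j)\le26$ for all $j$. Now \eqref{eq:lower} gives
$W\big(x(j+1)\big)\le68$, so $x(j+1)$ is an interior point of its ball. Furthermore, \eqref{eq:walls}
gives $|u|\le41$ and $|x|\le69$ along $\gamma$.

Let $O$ be the open set obtained from the interior of $\tilde Q$ by removing, for $j=1,\ldots,N+1$, the
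points of $\{v=j\}$ whose coordinate $x$ is not interior to the ball prescribed by $wi$. We have just
seen that $\gamma$ lies in $O$. Every causal curve in $O$ from $(0,a',c_0)$ to $\{v=N+1\}$ is
$(wi,a')$-admissible. By minimality, the final point of $\gamma$ is not in the chronological future of
its initial point relative to $O$. Hence $\gamma$ is a null geodesic.

We apply Corollary~\ref{thm:slices} in $O$, moving the initial point along the $u$-axis in either
direction. On the levels of $v$ in $Q$, the metric induced by $\hat g$ is comparable with the Euclidean
one. So the upper derivative of $f_{wi}$ at $a$, in either direction, is at most $C\Lambda_{N+1}$. By
Remark~\ref{thm:Dini}, $f_{wi}$ is $C\Lambda_{N+1}$-Lipschitz on $I_w$.

By (1) and \eqref{eq:recursion}, the continuous function $f_{wi}$ takes on $I_w$ a value at most $-14$ and
a value at least $2$. Therefore it maps some compact subinterval $I_{wi}\subset I_w$ onto $J$. Using
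\eqref{eq:recursion} again:
\[f_w(I_{w0})\subset\big[-4,-\tfrac12\big],\qquad f_w(I_{w1})\subset\big[-9,-\tfrac{11}2\big].\]
Thus $I_{w0}$ and $I_{w1}$ are disjoint, and the induction is complete.

The $2^N$ words of length $N$ give disjoint subintervals of $J$. One of them is shorter than $J$ by a
factor of at least $2^N$, and (1) and (2) yield $C\Lambda_N\ge2^N$.
\end{proof}

\subsection{Insertion of the model}

\begin{proof}[Proof of Theorem~\ref{thm:ctc}]
Run twice along the closed timelike curve and perturb it. Since $n\ge3$, we obtain an embedded closed
timelike curve in $U$ whose normal bundle is orientable, hence trivial. Near it there are coordinates
$(t,z)\in\R/L\Z\times\R^{n-1}$ in which $g=-\dd t^2+|\dd z|^2$ at the points of the curve $\{z=0\}$.
Interpolating by a cutoff function supported in a thin tube, we may assume that this equality holds in
a neighborhood of the curve. The change of metric is as small as we please in the uniform sense.

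For $r=L/(2\pi j)$, with $j$ a large integer, the helix
\[z(t)=\big(r\cos(t/r),\,r\sin(t/r),\,0,\ldots,0\big)\]
is an embedded closed null curve in this flat neighborhood. Parametrize it as $c(v)$, $v\in\R/\Z$, and
choose a null field $Y$ along it with $g(c',Y)=-1$. The orthogonal complement of $c'$ and $Y$ is
spacelike and orientable, so it has a global orthonormal frame. The exponential map now gives coordinates
$(v,u,x)$ near $c$ in which:
\begin{equation}\label{eq:nullcoords}
g=-2\,\dd u\,\dd v+|\dd x|^2+O\big(|u|+|x|\big).
\end{equation}

Let $\theta_\varepsilon(v,u,x)=(v,\varepsilon^2u,\varepsilon x)$. Fix a compactly supported function
$\zeta$ on the model space, with values in $[0,1]$ and equal to $1$ near $Q$. The push-forward of
$\varepsilon^2(g_0+\varepsilon^3\dd u^2)$ by $\theta_\varepsilon$ is:
\[g_\varepsilon=-2\,\dd u\,\dd v+|\dd x|^2
+2\varepsilon^2\big(H\circ\theta_\varepsilon^{-1}\big)\dd v^2+\varepsilon\,\dd u^2.\]
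By \eqref{eq:nullcoords}, $g_\varepsilon-g=O(\varepsilon)$ on the support of
$\zeta\circ\theta_\varepsilon^{-1}$. Hence
\[g'=g+\big(\zeta\circ\theta_\varepsilon^{-1}\big)(g_\varepsilon-g)\]
is a Lorentzian metric for small $\varepsilon$, and it tends uniformly to $g$ as $\varepsilon\to0$.

Fix a small $\varepsilon$ with $\varepsilon^3<\eta$, and set $K=\theta_\varepsilon(Q)$. Near $Q$ we have
$\varepsilon^{-2}\theta_\varepsilon^*g'=g_0+\varepsilon^3\dd u^2$. This metric belongs to
$\mathcal U_\eta$, since it induces $\varepsilon^3\dd u^2+|\dd x|^2$ on the levels of $v$. The conditions
that define $\mathcal U_\eta$ are open under uniform perturbations on $Q$, and the conclusion follows from
Proposition~\ref{thm:model}.
\end{proof}

\subsection{Generic metrics}

\begin{cor}\label{thm:nowheredense}
Let $M$ be a compact manifold of dimension $n\ge3$. In the space of Lorentzian metrics on $M$, with the
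$C^0$ topology, there is an open and dense set of totally incomplete metrics. In particular, the metrics
that are timelike, null or spacelike complete form a nowhere dense set.
\end{cor}
\begin{proof}
A compact time oriented Lorentzian manifold contains a closed timelike curve (see
\cite[Chapter~14]{ON}; the corners can be rounded). Passing to a double cover, the same holds without
time orientation. Now apply Theorem~\ref{thm:ctc} and Proposition~\ref{thm:blue}.
\end{proof}

For general $M$ we use the fine $C^0$ topology on the space of time orientable Lorentzian metrics. A
metric is \emph{stably causal} if it has a neighborhood consisting of metrics without closed timelike
curves. Stably causal metrics are strongly causal and, by a theorem of Clarke \cite{Cla}, every strongly
causal metric is conformal to a null complete one. The converse holds generically.

\begin{cor}[a dichotomy for $C^0$-generic spacetimes]
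On any manifold of dimension $n\ge3$ there is an open and dense set of time orientable Lorentzian
metrics, in the fine $C^0$ topology, each of whose elements $g$ satisfies exactly one of the following:
\begin{itemize}
\item[(a)] $g$ is stably causal, and it is conformal to a null complete metric;
\item[(b)] every metric conformal to $g$ has incomplete timelike, null and spacelike geodesic rays that
are imprisoned in a compact set.
\end{itemize}
\end{cor}
\begin{proof}
Let $\mathcal S$ be the open set of stably causal metrics. Let $\mathcal B$ be the interior of the set of
metrics that have exponential blueshift in some compact set. A metric outside $\mathcal S$ is in the
closure of the set of metrics with closed timelike curves. By Theorem~\ref{thm:ctc}, it is therefore in
the closure of $\mathcal B$. So $\mathcal S\cup\mathcal B$ is open and dense.

The elements of $\mathcal S$ satisfy (a) by Clarke's theorem. Those of $\mathcal B$ satisfy (b) by
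Proposition~\ref{thm:blue} and the conformal invariance of Definition~\ref{thm:defblue}. The two
alternatives clearly exclude each other.
\end{proof}

\end{document}
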